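# Speckle Statistics in Chaotic Scattering of Microwaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the short wave limit of the probability distribution of the field scattered by a fixed array of metallic cylinders. We prove that the exact amplitude converges in law to a sum over rays with independent, uniformly distributed phases. The one geometrical hypothesis is explicit. It holds for almost every array, and for three identical cylinders on an equilateral triangle at any spacing. For arrays without eclipses, the tail of the limit law is fixed by the Hausdorff dimension $\delta$ of the repeller. For $\delta>1/2$ the cross section exceeds $X$ with probability $\exp(-\Theta(X^{\delta/(2\delta-1)}))$. The tail is doubly exponential for $\delta=1/2$, and the law has bounded support for $\delta<1/2$. Ericson's exponential law therefore fails in all three regimes.

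## I. Introduction

At short wavelengths, the field scattered by an array of reflectors is built from geometrical rays. When the ray dynamics is chaotic, a ray can follow the strange repeller for an arbitrarily long time, and infinitely many rays may connect two given directions. Their interference produces a speckle pattern which looks random, although nothing in the scatterer is. Our purpose is to find the probability law of this pattern.

The system consists of parallel metallic cylinders illuminated in the TM mode. Kottos, Smilansky, Fortuny and Nesti [1] measured its response and computed it by the method of Gaspard and Rice [2]. Following Blümel and Smilansky [3], they obtained correlation functions by dropping the off-diagonal terms of the eikonal sum. They interpreted the signal as Ericson fluctuations, which in their usual form mean a Gaussian amplitude and an exponentially distributed cross section.

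The Gaussian law has since been derived within random matrix theory [4]. For deterministic systems, the ray contributions are described in [5], and Ingremeau [6] proved ray expansions of scattering states, in $L^2$ without a pressure condition. Rigorous random-phase limits have been obtained on closed manifolds, for generic initial phases [7] or with added noise [8], and they are Gaussian. We know of no earlier limit law for the amplitude of a fixed chaotic scatterer.

We obtain that law in Theorem 1 and its tails in Theorem 2. The main step is to prove that the ray phases become independent without perturbing the scatterer. We do so by continuing the rays to complex angles, where each itinerary has its own rainbow curve. Complex reflection laws have been used for other purposes by Glutsyuk [9]. The passage from independent frequencies to a non-Gaussian law is familiar from the circle problem [10].

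Section II formulates the wave problem, and Sect. III treats the rays. Section IV derives the distribution, and Sect. V applies it to three cylinders.

## II. Formulation of the Problem

Consider $N$ disjoint closed discs $D_j$ inside $|\mathbf r|<R$, with radii $a_j$ and centers $c_j$. We identify the plane with $\mathbb C$, and put $\mathbf n(\theta)=(\cos\theta,\sin\theta)$ and $\mathbf m=d\mathbf n/d\theta$. The field solves $(\nabla^2+k^2)\Psi=0$, vanishes on the discs, and behaves in the direction $\theta'$ as

$$\Psi=e^{ik\mathbf r\cdot\mathbf n(\theta)}+f(\theta,\theta';k)\,r^{-1/2}e^{ikr}+o(r^{-1/2}).$$

The bistatic cross section is $|f|^2$.

Fix $\theta$ and let $\Psi_l=i^lJ_l(kr)e^{il(\theta-\arg\mathbf r)}$. The plane wave of direction $\theta+t$ is $\sum_le^{ilt}\Psi_l$. Let $f_l$ be the amplitude scattered from $\Psi_l$. Since $f$ is $e^{-i\pi/4}(2\pi/k)^{1/2}$ times the kernel of $S-I$, and the scattering matrix $S$ is unitary,

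$$\int\Big|\sum_l\beta_lf_l\Big|^2d\theta'\le\frac4k\sum_l|\beta_l|^2 .\tag{1}$$

The array has *no eclipses* if no disc meets the convex hull of two others. We use two results on the cut-off outgoing resolvent:

- Without eclipses, its norm is bounded by a power of $k$ for all large $k$ [11].
- For any array, such a bound holds outside a set of wavenumbers of arbitrarily small measure [12].

All limits $k\to\infty$ avoid this exceptional set, and so do the shifted wavenumbers $k+\nu$ below.

## III. Ray Dynamics

### A. Rays and dwell times

An incoming line has direction $\theta$ and impact parameter $b=\mathbf r\cdot\mathbf m(\theta)$. Call it *regular* if its trajectory escapes after finitely many reflections, with no tangency. Trajectories with a tangency form a null set. So do those which never escape: their first collisions form a set with disjoint images under the collision map, which preserves a finite measure. Hence, for almost every $\theta$, almost every $b$ is regular.

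The itinerary of a ray is a word $w=(w_1,\dots,w_n)$ with $w_j\ne w_{j+1}$. When $w$ is fixed, we write $a_j,c_j$ for $a_{w_j},c_{w_j}$. Let $\mathbf n_0=\mathbf n(\theta),\dots,\mathbf n_n=\mathbf n(\theta')$ be the successive directions. The dwell time, in units of length, is the value at the reflection points of

$$\ell_w=\mathbf n_0\cdot\mathbf r_1+\sum_{j<n}|\mathbf r_{j+1}-\mathbf r_j|-\mathbf n_n\cdot\mathbf r_n .\tag{2}$$

The right side is convex on the product of the discs. Its gradient in $\mathbf r_j$ is $\mathbf n_{j-1}-\mathbf n_j$, which for a ray is an inward normal. A ray is therefore the unique minimizer, and at most one ray has given $w,\theta,\theta'$. Its incoming and outgoing impact parameters are

$$b_w=\partial_\theta\ell_w,\qquad b'_w=-\partial_{\theta'}\ell_w .$$

Let $\lambda_j$ be the flight lengths and $\varphi_j$ the angles of incidence. The mirror equation gives the wavefront curvatures $\kappa_j$ and the partial cross section $\sigma_w=|db/d\theta'|$:

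$$\kappa_j=\frac2{a_j\cos\varphi_j}+\frac{\kappa_{j-1}}{1+\lambda_{j-1}\kappa_{j-1}},\qquad \frac1{\sigma_w}=\kappa_n\prod_{j<n}(1+\lambda_j\kappa_j),\tag{3}$$

with $\kappa_0=0$. There are no caustics, so the regular ray depends analytically on $(\theta,\theta')$ in the open set where it exists. Elsewhere we set $\sigma_w=0$. Note that $\sum_w\int\sigma_w\,d\theta'\le2R$.

### B. Independence of the dwell times

For a word $(i,j,l)$, put $d=c_l-c_j$, $d'=c_j-c_i$ and

$$I=\frac{d^2}{a_l^4}\Big(3|d|^2+6a_j^2-2a_l^2+a_j^2\,\frac d{d'}\Big).\tag{4}$$

For a word $(j,l)$, omit the last term. Call two words of equal length *twins* if they alternate between the same two discs of equal radius, in opposite order. Our hypothesis is:

**(G)** Two different words, both of length 2 or both of length 3, have different $I$ unless they are twins. The vectors $(c_j,a_j)\in\mathbb R^3$ are linearly independent over $\mathbb Q$.

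**Proposition 1.** *Assume (G). Suppose finitely many words have rays on a common open set of $(\theta,\theta')$, and $\sum\mu_wb'_w=0$ there, with integers $\mu_w$. Then all $\mu_w$ vanish.*

The proof has five steps.

**Step 1: complex rays.** Write $\mathbf n_j=\mathbf n(\theta_j)$ with $0<\theta_j-\theta_{j-1}<2\pi$, and put $z_j=e^{i\theta_j/2}$. The outward normal at $\mathbf r_j$ is $iz_{j-1}z_j$. Computing the impact parameter of the $j$th flight from each of its ends gives

$$B_j-B_{j+1}=\alpha_jz_j^2+\bar\alpha_jz_j^{-2}\qquad(1\le j<n),\tag{5}$$

where

$$B_j=a_j\Big(\frac{z_{j-1}}{z_j}+\frac{z_j}{z_{j-1}}\Big),\qquad \alpha_j=i\,\overline{(c_{j+1}-c_j)},\qquad|\alpha_j|>a_j+a_{j+1}.$$

The inequality holds because the discs are disjoint. Moreover,

$$b'_w=c_n\cdot\mathbf m(\theta')+B_n/2 .\tag{6}$$

A *chain* is a solution of (5) with nonzero entries in a field containing $\mathbb C$, taken up to an overall sign. It lies over the point $(u,u')=(z_0^2,z_n^2)$. It is *degenerate* if the linearization of (5), with $z_0$ and $z_n$ fixed, is singular. In the variables $dz_j/z_j$, this linearization is, up to sign, a symmetric tridiagonal matrix. Its diagonal entries are $p_j+p_{j+1}+q_j$ and its off-diagonal entries are $-p_{j+1}$, where

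$$p_j=a_j\Big(\frac{z_{j-1}}{z_j}-\frac{z_j}{z_{j-1}}\Big),\qquad q_j=2(\alpha_jz_j^2-\bar\alpha_jz_j^{-2}).$$

**Step 2: irreducibility.** All chains with $z_{n-1},z_n$ algebraically independent over $\mathbb C$ satisfy the same polynomial relations. We show this for $(z_j,\dots,z_n)$ by descending induction on $j$.

The next entry $z_{j-1}$ solves a quadratic equation with discriminant $Q^2-4$ up to a square, where $Q=B_j/a_j$ belongs to $\mathbb C(z_j,\dots,z_n)$ by (5). By the induction hypothesis, it suffices to find one instance in which $Q^2-4$ is not a square in that field.

Take $Q$ and $z_j=Z$ to be independent indeterminates, and solve (5) forwards, always with the larger root. Then $z_{j+1},z_{j+2},\dots$ are Laurent series in $1/Z$ over $\mathbb C(Q)$, of degrees $3,9,\dots$. The entries $z_{n-1},z_n$ are independent, because $Z$ and $Q$ are algebraic over them. Finally, $Q^2-4$ is not a square in $\mathbb C(Q)((1/Z))$. This completes the induction.

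**Step 3: chains at infinity.** Consider a chain of Puiseux series in $1/t$, with $n\ge2$. Let $v_j=\deg z_j$ be the leading exponent of $t$. Put $V_j=|v_j|$ and $e_j=|v_j-v_{j-1}|$. Then $\deg B_j\le e_j$, with equality if $e_j>0$.

**Lemma.**

*(a) If $e_n<2V_{n-1}$, the chain is nondegenerate and $V_0>0$.*

*(b) Otherwise $V_j\le3^{n-1}V_n$ for all $j$. If in addition $V_0=3^{n-1}V_n>0$, then $v_{n-1}=-v_n$ and $v_{j-1}=3v_j$ for $1\le j<n$.*

*Proof of (b).* Let $M_j=\max(2V_j,e_{j+1})$. By (5), $e_j\le M_j$. Hence $V_{j-1}\le V_j+e_j\le\frac32M_j$, and $M_{j-1}\le3M_j$. Also $M_{n-1}=e_n\le V_n+e_n/2$, so $M_{n-1}\le2V_n$. This gives the bound. If $V_0$ attains it, all these inequalities are equalities, which forces the stated degrees.

*Proof of (a).* When $v_j\ne0$, let $\epsilon_j$ be its sign and put $Z_j=z_j^{2\epsilon_j}$. Let $A_j$ be $\alpha_j$ or $\bar\alpha_j$, according as $\epsilon_j=1$ or $-1$. For a series $X$ of degree at most $2V_j$, let $[X]_j$ be the constant term of $X/Z_j$.

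We claim that for $j=n-1,\dots,1$,

$$V_j>0,\qquad\deg B_{j+1}\le2V_j,\qquad s_j:=[B_{j+1}]_j\ \text{ satisfies }\ |s_j|<a_{j+1}.$$

This holds for $j=n-1$, with $s_j=0$. If it holds for $j$, then $[B_j]_j=A_j+s_j$ has modulus greater than $a_j$. Thus $e_j=2V_j$, and there are two cases.

- *Steep step:* $v_{j-1}=3v_j$. Then $s_{j-1}=0$.
- *Flat step:* $v_{j-1}=-v_j$. Then $Z_{j-1}Z_j$ and $B_j^2/a_j^2$ have the same leading term. Hence $s_{j-1}=a_j^2/(A_j+s_j)$, whose modulus is less than $a_j$.

This proves the claim, and also $V_0>0$.

The determinant of the linearization is the product of the pivots

$$H_j=p_j+p_{j+1}+q_j-p_j^2/H_{j-1},$$

where the last term is absent for $j=1$. We have $[q_j]_j=2\epsilon_jA_j$ and $[p_{j+1}]_j=\epsilon_js_j$. Also $[p_j]_j=\pm\epsilon_j(A_j+s_j)$, with the plus sign for a steep step. The last term of $H_j$ is of lower degree for a steep step. So $h_j=\epsilon_j[H_j]_j$ obeys

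$$h_j=3A_j+2s_j\quad\text{(steep)},\qquad h_j=A_j+a_j^2/h_{j-1}\quad\text{(flat)},$$

again with the last term absent for $j=1$. Since $|A_j|>a_j+a_{j+1}$, ascending induction gives $|h_j|>a_{j+1}$. No pivot vanishes. ∎

By the lemma, $V_0=V_n=0$ forces all $V_j=0$. Hence the projection of the complex chains to $(u,u')\in(\mathbb C^*)^2$ is proper. The lemma also shows that chains with $V_0>3^{n-1}V_n$ are nondegenerate. The degenerate chains therefore project into an algebraic curve, and outside that curve the projection is a finite unbranched covering.

**Step 4: the rainbow curve of a word.** Let $n\ge2$, and put $z_n=1/\tau$ and $z_{n-1}=\xi\tau$ with $|\tau|$ large. Let $\xi$ range over a compact set on which

$$P(\xi)=\alpha_{n-1}\xi^3+a_n\xi^2$$

does not vanish. Solve (5) backwards, always with the larger root. For $j<n$, $z_j$ has order $\tau^{E_j}$, where $E_j=3^{n-1-j}$. With $\beta=P(\xi)/\xi$, the first step gives

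$$\log z_{n-2}=\log\frac{\tau^3P(\xi)}{a_{n-1}}+\tau^{-4}\Big(\frac{\bar\alpha_{n-1}\xi^{-2}+a_n\xi^{-1}}{\beta}-\frac{a_{n-1}^2}{\beta^2}\Big)+O(\tau^{-8}).$$

For $j\le n-2$ we have $z_{j-1}=(\alpha_j/a_j)z_j^3R_j$, where

$$\log R_j=\frac{B_{j+1}}{\alpha_jz_j^2}+O(\tau^{-8E_{j+1}}).\tag{7}$$

The first term of (7) has exact order $\tau^{-4E_{j+1}}$. Altogether,

$$\log z_0=\text{const}+3^{n-2}\log z_{n-2}+\sum_{j\le n-2}3^{j-1}\log R_j.\tag{8}$$

As a function of $\xi$, $z_0$ has a simple critical point near $\xi_*=-2a_n/(3\alpha_{n-1})$, the nonzero critical point of $P$. The critical value of $z_0^2$ is a convergent Laurent series $\psi_w$ in $u'=\tau^{-2}$. We call $\Gamma_w=\{u=\psi_w(u')\}$ the *rainbow curve*. A small loop around it exchanges two chains, and their values of $B_n=a_n(\xi\tau^2+\xi^{-1}\tau^{-2})$ differ.

To first order, a perturbation shifts a critical value by its own value at the unperturbed critical point. At $\xi_*$ we have $\beta=-2a_n^2/(9\alpha_{n-1})$. The coefficient of $\tau^{-4}$ in $3^{2-n}\log z_0$ is therefore

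$$-\frac{27\alpha_{n-1}^2}{8a_n^4}\Big(3|\alpha_{n-1}|^2+6a_{n-1}^2-2a_n^2+a_{n-1}^2\frac{\alpha_{n-1}}{\alpha_{n-2}}\Big)=\frac{27}8\,\bar I .$$

Here $I$ is (4) for the last three letters, or for the whole word if $n=2$. Thus

$$\psi_w=K_w\,u'^{\,-3^{n-1}}\Big(1+\frac{3^{n+1}}4\,\bar I\,u'^2+O(u'^4)\Big),\qquad K_w\neq0.\tag{9}$$

*If $w\ne\tilde w$ have the same length and $\psi_w=\psi_{\tilde w}$, they are twins.* By (9) and (G), their last three letters (two if $n=2$) either agree or form twins.

Suppose they agree, and let $j$ be the last position at which the words differ. Then $z_j$, $B_{j+1}$ and all $R_i$ with $i>j$ coincide for the two words, while $\alpha_j\ne\tilde\alpha_j$. By (7) and (8), the two functions $\log z_0$ differ by a constant plus

$$3^{j-1}(\alpha_j^{-1}-\tilde\alpha_j^{-1})\,B_{j+1}z_j^{-2}+O(\tau^{-8E_{j+1}}).$$

The critical values then differ at order $\tau^{-4E_{j+1}}$, a contradiction.

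Suppose the endings are twins but the words are not. Change the sign of every $\tilde\alpha_i$. This amounts to $z_i\mapsto(-1)^iz_i$ and leaves $\psi_{\tilde w}$ unchanged. Let $j$ be the last position at which either word leaves the common pair of discs. Apply (G) to the letters in positions $j,j+1,j+2$. It shows that $\alpha_j$ and the sign-changed $\tilde\alpha_j$ differ, and the same contradiction follows.

Now consider the point $u'=t^{-2}$, $u=\psi_w(t^{-2})$, for which $v_0=3^{n-1}$ and $v_n=-1$. Take a degenerate chain over it, belonging to a word $\tilde w$ of length at most $n$. By the lemma, $\tilde w$ has length $n$, and the chain is of the type just constructed. Since its $p_j$ are nonzero, degeneracy means $\partial z_0/\partial\xi=0$. Hence it is the critical chain, and $\psi_{\tilde w}=\psi_w$.

Degenerate chains form an algebraic set, so this conclusion carries over to all but isolated complex points of $\Gamma_w$ near $u'=0$. Over such a point, *the only degenerate chains of length at most $n$ are the critical chain of $w$ and that of its twin, if it has one.*

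**Step 5: monodromy.** Let $w$ be a longest word with $\mu_w\ne0$, and suppose $n\ge2$. By Step 2, the physical chain of $w$ and the chains of Step 4 lie on one irreducible surface. This surface stays connected when finitely many curves are removed. We can therefore continue the relation $\sum\mu_{\tilde w}b'_{\tilde w}=0$ analytically, avoiding all branch curves, until the chain of $w$ is one of the two that meet over a generic point of $\Gamma_w$.

Go once around $\Gamma_w$. The term of $w$ changes, by (6). By Step 4, every other term returns to its value, except possibly that of the twin. If there is no twin term, this is a contradiction.

If there is one, the substitution $z_j\mapsto(-1)^jz_j$ turns the twin's chain into a second chain of $w$. It differs from the first, because the physical flights $D_i\to D_j$ and $D_j\to D_i$ cannot have the same direction. The loop affects it only if it is the other member of the colliding pair.

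In that case, first fix a large generic $\tau$. Up to a constant, $z_0^{3^{2-n}}\tau^{-3}$ is close to the cubic $P(\xi)$. Continue around a large circle in the plane of its values. This permutes the three roots $\xi$ cyclically. Choose the sense which takes the first chain to the second, so that the second goes to the third root. Now the loop around $\Gamma_w$ changes only the term of $w$, again a contradiction.

Only single reflections remain. For them, (6) reads $b'_j=c_j\cdot\mathbf m(\theta')+a_j\cos\frac{\theta'-\theta}2$. The relation forces $\sum\mu_j(c_j,a_j)=0$, and (G) finishes the proof. ∎

### C. The number of strong rays

In this subsection $N\ge3$ and there are no eclipses. We write $x\asymp y$ when $x/y$ lies between positive constants. We use the following standard facts [5, 13–15].

- Trapped orbits are coded by the doubly infinite words.
- Between two other reflections, $\cos\varphi_j$ is bounded below.
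- Two trajectories sharing $n$ letters have their $j$th reflection points within $C(\rho^j+\rho^{n-j})$ of each other, for a fixed $\rho<1$.
- Let $\Lambda_w$ be the product of the factors $1+\lambda_j\kappa_j$, with the unstable curvatures $\kappa_j$, along a trapped orbit while it follows $w$. There are a unique $\delta\in(0,1)$ and a Gibbs probability measure giving each word a weight $\asymp\Lambda_w^{-\delta}$. By Bowen's formula, $\delta$ is the Hausdorff dimension of the repeller along an unstable curve, called $d_H$ in [1].

Call $\theta$ *free* if there are discs $D_i,D_j$ with two properties. No line of direction $\theta$ meets both. Any other disc met by a line of this direction through $D_i$ has its center strictly downstream of $c_i$.

Free directions form an open set. It is nonempty: take the inward normal to the line through two neighboring centers on the boundary of the convex hull of the centers. Call the pair $(\theta,\theta')$ free if $\theta$ and $\theta'+\pi$ are free.

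**Proposition 2.** *Arrange the numbers $\sqrt{\sigma_w}$ as $g_1\ge g_2\ge\cdots$. Then $g_m\le Cm^{-1/(2\delta)}$ for all directions, and $g_m\ge c\,m^{-1/(2\delta)}$ locally uniformly on free pairs.*

*Proof.* The recursion (3) is a contraction in $\kappa_{j-1}$. With the closeness of reflection points, this gives, for $n\ge2$,

$$\sigma_w\asymp\cos\varphi_1\cos\varphi_n/\Lambda_w .\tag{10}$$

Each factor of $\Lambda_w$ lies between two constants greater than 1. For a suitable $C$, every infinite word therefore has at least one prefix, and boundedly many, with $X/C<\Lambda_w\le X$. The weights of all such words add up to $\asymp1$, so there are $\asymp X^\delta$ of them. Summing over scales gives $\#\{w:\Lambda_w\le X\}\asymp X^\delta$. The upper bound follows from (10).

For a free pair, let $(i,j)$ be the discs associated with $\theta$, and $(i',j')$ those associated with $\theta'+\pi$. Minimize (2) for a word $ij\dots j'i'$. The vectors $\mathbf n_h-\mathbf n_{h-1}$ are bounded away from zero: at the two ends by freeness, and elsewhere by the absence of eclipses. The minimizer thus obeys the law of reflection, with $\cos\varphi_h=|\mathbf n_h-\mathbf n_{h-1}|/2$ bounded below. The same two conditions ensure that no flight is obstructed.

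Any word can be given this form by adding three letters at each end, which changes $\Lambda_w$ by a bounded factor. The lower bound follows from (10). ∎

## IV. Distribution Functions – The Fingerprints of Chaotic Dynamics

### A. The eikonal sum

To describe correlations, we allow bounded shifts $\eta=(\nu,s,s')$ and put

$$f^\eta=f(\theta+s/k,\ \theta'+s'/k;\ k+\nu),\qquad \Omega_w(\eta)=e^{i(\nu\ell_w+sb_w-s'b'_w)}.$$

For a finite set $W$ of words, let

$$f_W^\eta=\sum_{w\in W}(-1)^{|w|}\sqrt{\sigma_w}\,\Omega_w(\eta)\,e^{ik\ell_w}.$$

**Proposition 3.** *Suppose almost every $b$ is regular for $\theta$. For any closed set $\Theta$ of directions not containing $\theta$,*

$$\limsup_{k\to\infty}\int_\Theta|f^\eta-f^\eta_W|^2d\theta'\le4\sum_{w\notin W}\int\sigma_w\,d\theta'.\tag{11}$$

*Proof.* First let $\eta=0$. Take a smooth $\chi$ supported in a short interval of regular impact parameters with itinerary $w$. The beam

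$$\Psi_\chi=\sum_l\chi(l/k)\Psi_l=\frac k{2\pi}\iint\chi(b)\,e^{ik(\mathbf r\cdot\mathbf n(\theta+t)-bt)}\,db\,dt$$

has, by stationary phase, a complete WKB expansion supported on these lines. Its leading term is $\chi(\mathbf r\cdot\mathbf m)e^{ik\mathbf r\cdot\mathbf n}$. If the lines miss the discs, the resolvent bound shows that the scattered amplitude is $O(k^{-\infty})$.

Otherwise, apply the usual WKB construction for transversal reflection [13] along each of the finitely many flights. Cut off each wave just inside the discs at its ends. By (3) there are no caustics. Let $U$ be the sum of these waves, including the incoming one, minus $\Psi_\chi$. Up to $O(k^{-\infty})$, $U$ solves the wave equation locally and equals $-\Psi_\chi$ on the discs. For $r>R$ it consists of the last reflected wave and the negative of the downstream part of the beam.

Choose a cutoff $\varrho$ equal to 1 for $r\le R+1$ and to 0 for $r\ge R+2$. Put

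$$G=[\nabla^2,\varrho]U,\qquad Y=\tfrac i4H_0^{(1)}(k|\cdot|)*G .$$

The rays which carry $G$ move away from the disc $r\le R$. By nonstationary phase, $Y$ and its derivatives are $O(k^{-\infty})$ there. Thus $\varrho U+Y$ is outgoing and solves the scattering problem up to compactly supported errors $O(k^{-\infty})$. By the resolvent bound, the exact amplitude is

$$f_\chi=\frac{e^{i\pi/4}}{\sqrt{8\pi k}}\int e^{-ik\mathbf r\cdot\mathbf n(\theta')}G\,d\mathbf r+O(k^{-\infty}).$$

The downstream beam has no stationary point for $\theta'\in\Theta$. On the last flight, use as coordinates $b$ and the arc length $t$, with area element $J\,db\,dt$. The leading amplitude of $G$ is $2ik(\partial_t\varrho)(-1)^n\chi J^{-1/2}$. The phase is stationary along the ray of direction $\theta'$. Its value there is $\ell_w$, and its second $b$-derivative is $J/\sigma_w>0$. Stationary phase in $b$, together with $\int\partial_t\varrho\,dt=-1$, gives

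$$f_\chi=(-1)^n\chi(b_w)\sqrt{\sigma_w}\,e^{ik\ell_w}+O(1/k).\tag{12}$$

By a partition of unity, (12) extends, as a finite sum over words, to any $\chi$ with compact support in the regular part of $(-3R,3R)$.

Modes with $|l|>3Rk$ are negligible, because $|J_l(kr)|\le2^{-|l|}$ for $r\le R$. For the other modes, (1) yields

$$\limsup_{k\to\infty}\int|f-f_\chi|^2d\theta'\le4\int_{|b|<3R}|1-\chi|^2db.$$

Let $\chi$ increase to the indicator of the regular $b\in(-3R,3R)$ whose itinerary is empty or lies in $W$. Since $\sigma_w\,d\theta'=|db|$, we obtain (11).

For general $\eta$, work at wavenumber $k+\nu$. The shift of $\theta$ multiplies the $l$th mode by $e^{ils/k}$, so it multiplies $\chi$ by $e^{isb(1+\nu/k)}$. The shift of $\theta'$ contributes $e^{-is'b'_w}+O(1/k)$ in (12). ∎

### B. The limit law

Let the $\zeta_w$ be independent and uniform on the unit circle, and define

$$F(\eta)=\sum_w\sqrt{\sigma_w(\theta,\theta')}\;\Omega_w(\eta)\,\zeta_w .\tag{13}$$

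The series converges in mean square for almost every $\theta'$.

**Theorem 1.** *Assume (G). For almost every incident direction $\theta$, the following hold.*

1. *Draw $\theta'$ from any probability density, independently of the $\zeta_w$. As $k\to\infty$, the finite-dimensional distributions of $\eta\mapsto f^\eta$ converge to those of $F$.*
2. *Fix $\theta'$ instead, and draw $k$ uniformly from $[K,2K]$. As $K\to\infty$, these distributions converge to those of $F$ at that $\theta'$, in measure with respect to $\theta'$.*

*Proof.* Consider a nontrivial integer combination $\Phi=\sum\mu_w\ell_w$. By Proposition 1, the analytic function $\partial_{\theta'}\Phi$ does not vanish identically on any component of its domain. There are countably many such combinations. So, for almost every $\theta$, all $\Phi$ and $\partial_{\theta'}\Phi$ are nonzero at almost every $\theta'$ where they are defined.

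Fix a finite $W$, and divide the directions $\theta'$ according to which words of $W$ have rays. On each part, the Riemann–Lebesgue lemma gives $\int h\,e^{ik\Phi}d\theta'\to0$ for every integrable $h$. By Weyl's criterion, $\theta'$ and the phases $e^{ik\ell_w}$ converge jointly in law to $\theta'$ and the $\zeta_w$. The signs $(-1)^{|w|}$ are absorbed in the $\zeta_w$. Hence $f_W$ converges in law to the part of (13) with $w\in W$.

By (11), $f-f_W$ is small in probability when $W$ and then $k$ are large. The neighborhood of the forward direction omitted in (11) has small probability. The remainder of (13) is small as well, which proves the first statement.

For the second, $K^{-1}\int_K^{2K}e^{ik\Phi}dk\to0$ whenever $\Phi\ne0$. So $f_W$ has the required limit for almost every $\theta'$. Average (11) over $k$ and apply Markov's inequality in $\theta'$. The exceptional wavenumbers have vanishing relative measure. ∎

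### C. Correlations

At fixed angles, (13) gives

$$C(\eta)=\langle F(\eta)\overline{F(0)}\rangle=\sum_w\sigma_w\Omega_w(\eta).$$

This is the Fourier transform of the classical distribution of dwell times and impact parameters, as in [1, 3]. In the fourth moment, both pairings contain the terms in which all four words are equal, and these must be counted once. Therefore

$$\operatorname{Cov}\big(|F(\eta)|^2,|F(0)|^2\big)=|C(\eta)|^2-\sum_w\sigma_w^2 .\tag{14}$$

A circular Gaussian field has only the first term, which is what leads to the Lorentzian cross section correlation in [1]. The second term survives in the short wave limit. The shifts $s'$ in (14) also cover the two-antenna Hanbury Brown–Twiss measurement proposed there.

### D. The tail of the cross section

**Theorem 2.** *Let $N\ge3$, assume there are no eclipses, and let $(\theta,\theta')$ be free. Write $F=F(0)$.*

1. *If $\delta>1/2$, then as $X\to\infty$,*
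$$-\log\Pr(|F|^2>X)\asymp X^{\delta/(2\delta-1)}.$$
2. *If $\delta=1/2$, then as $X\to\infty$,*
$$\log\big(-\log\Pr(|F|^2>X)\big)\asymp\sqrt X .$$
3. *If $\delta<1/2$, then $|F|\le F_*=\sum_w\sqrt{\sigma_w}<\infty$, and as $\varepsilon\to0$,*
$$-\log\Pr(|F|>F_*-\varepsilon)\asymp\varepsilon^{-2\delta/(1-2\delta)}.$$

*The upper bounds on the probabilities in 1 and 2, and the bound on $|F|$ in 3, hold uniformly in all directions. Thus 1 and 2 also hold for random $\theta'$, provided free pairs have positive probability.*

*Proof.* We separate the $M$ largest terms from the rest, as is usual for random series [16]. Write $F=\sum g_me^{i\omega_m}$ and $p=1/(2\delta)>1/2$. By Proposition 2,

$$T_M=\sum_{m\le M}g_m\asymp\sum_{m\le M}m^{-p},\qquad\sum_{m>M}g_m^2\le CM^{1-2p}.$$

Hoeffding's inequality, applied to the real and imaginary parts of the terms with $m>M$, gives

$$\Pr\big(|F|>T_M+M^{1-p}\big)\le4e^{-cM}.$$

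Conversely, each event $\cos\omega_m\ge1/2$ has probability $1/3$, and the remaining sum is symmetric. Hence

$$\Pr\big(|F|\ge T_M/2\big)\ge\tfrac12\,3^{-M}.$$

For $p<1$ we have $T_M\asymp M^{1-p}$, so the level $X$ corresponds to $M\asymp X^{\delta/(2\delta-1)}$. For $p=1$ we have $T_M\asymp\log M$. This proves 1 and 2. The upper bounds use only the upper bound on $g_m$, so they are uniform.

For $p>1$, consider $\Delta=F_*-\operatorname{Re}F=\sum g_m(1-\cos\omega_m)$. Since $\Delta\ge g_M\sum_{m\le M}(1-\cos\omega_m)$, Hoeffding's inequality gives

$$\Pr(\Delta<Mg_M/2)\le e^{-M/8}.$$

Conversely, require $|\omega_m|\le(g_M/g_m)^{1/2}$ for all $m\le M$. This has probability at least $\prod_{m\le M}c\,(m/M)^{p/2}\ge e^{-CM}$. It implies

$$\Delta\le Mg_M/2+2\sum_{m>M}g_m\le CM^{1-p}.$$

Thus $-\log\Pr(\Delta<\varepsilon)\asymp\varepsilon^{-1/(p-1)}$. Finally, the argument of $F$ is uniform and independent of $|F|$, so

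$$\Pr(\Delta<\varepsilon)\le\Pr(|F|>F_*-\varepsilon)\le C\varepsilon^{-1/2}\Pr(\Delta<2\varepsilon).$$

This proves 3. ∎

## V. Application to the Three Cylinder Measurement

Take three identical cylinders of unit radius on an equilateral triangle of side $L>2$. For three-letter words, (4) becomes

$$I=d^2\,(3L^2+4+d/d'),\qquad d/d'\in\{-1,\ e^{2\pi i/3},\ e^{-2\pi i/3}\}.$$

The three sides give values of $d^2$ whose arguments differ by $2\pi/3$. The argument of the bracket is at most $\arcsin(1/16)$ in modulus. So $I$ determines the last side, and then $d/d'$. If $d/d'\ne-1$, the sense of rotation determines the word. If $d/d'=-1$, the two possible words are twins.

For two-letter words, $I$ determines the side in the same way. The vectors $(c_j,1)$ are independent because the centers are not collinear. Hence **(G) holds at every spacing**.

For $L>4/\sqrt3$ there are no eclipses, so Theorem 1 needs no exceptional wavenumbers and Theorem 2 applies. Published numerical work places $\delta=1/2$ near $L=2.8$ [2, 17]. On that evidence, which our proofs do not use, moving the cylinders apart passes through all three regimes of Theorem 2.

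Condition (G) also holds for almost every array of $N$ cylinders. As a function of the geometry, (4) identifies $l$ by its pole in $a_l$ and $j$ by its zero at $c_j=c_l$. It identifies $i$ by its pole at $c_i=c_j$, or by the absence of that pole when $i=l$. Coincidences therefore occur only on a null set.

Some restriction of this kind is necessary. For four equal discs on a square, $\ell_1+\ell_3=\ell_2+\ell_4$, and the phases are not independent.

## VI. Conclusions

The random-phase assumption behind the correlation functions of [1] is a theorem for arrays satisfying (G), and it determines all joint distributions of the exact amplitude. The limit is the series (13). Its tails show that it is not Gaussian for any such array with $N\ge3$ and no eclipses. The exponent $\delta/(2\delta-1)$ exceeds Ericson's value 1 and approaches it only as $\delta\to1$. The dimension of the repeller is thus encoded in the intensity statistics at a single frequency. The transition at $\delta=1/2$ coincides with the threshold of the Ikawa and Gaspard–Rice condition for a resonance gap [2, 13].

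We give no rate of convergence in $k$, and the tails refer to the law obtained after $k\to\infty$. Equation (14) describes that law, and we have not proved convergence of the fourth moments of $f$ itself. The tails for arrays with eclipses remain open. No measurements or simulations are reported here.
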